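# Unbounded harmonic entanglement and cluster states from a second-harmonic echo in coupled nonlinear waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barral *et al.* [arXiv:1805.07959] found numerically that second harmonic generation in a $\chi^{(2)}$ directional coupler entangles two harmonic fields that are never coupled, yielding a two-mode squeezed vacuum of 1 dB and 97.4% purity. We prove that the same kind of input, coherent light at the fundamental frequency alone, gives arbitrarily strong harmonic entanglement with purity arbitrarily close to one. The poling is matched to the pumped supermode and reversed once, at the middle of the device. The pump is then restored, and a weak coupling between the fundamentals is amplified into a strong controlled-phase gate between the harmonics. An array of $N$ waveguides emits the cluster state of its own coupling graph, with any prescribed squeezing, in a length independent of $N$. Shortly before the exit, the $2N$ modes of both colors are arbitrarily strongly entangled across every bipartition. We solve the linearized propagation exactly for any coupling strength, and we bound the error of the linearization. In the full quantum model the logarithmic negativity of two harmonics grows as the logarithm of the photon number, which is optimal up to a constant factor.

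## I. Introduction

Continuous-variable (CV) entanglement on a chip is usually produced by down-conversion, which needs a separate frequency doubler to prepare the pump. Building on Ref. [2], Barral *et al.* [1] showed that this stage can be dropped. When second harmonic generation (SHG) and evanescent coupling act together, two coherent fundamental beams become entangled, and so do their harmonics. The effect was obtained numerically and is modest. The harmonic logarithmic negativity is about $1/3$, or $2/3$ at doubled power. The harmonic Einstein-Podolsky-Rosen (EPR) state has squeezing parameter $r=0.11$, and quadripartite entanglement is certified over a window of lengths.

Later work gave the classical solutions of the coupler [3] and treated SHG in arrays pumped in the zero supermode [4]. In Ref. [4] the entanglement of the fundamentals grows with length, but the collective harmonic squeezing stops at 3 dB and the unpumped supermodes are taken to remain at shot noise. Supermode phase matching [5], cluster states [6] and scalable full inseparability [7,8] have been obtained with a pump at the harmonic frequency. Coupled SHG has also been studied inside a cavity [9]. In a single waveguide, the 3 dB limit of phase-matched SHG [10] was found numerically to be lifted by a phase mismatch [11]. We know of no earlier proof that single-pass SHG can entangle uncoupled harmonics without bound, or prepare them in a prescribed, nearly pure state.

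We establish both by letting the light convert to the harmonic and back. This *SHG echo* implements a quantum nondemolition gate of any desired strength on the harmonics. EPR states, cluster states and two-color multipartite entanglement follow. We also solve the fluctuations of all the unpumped supermodes, for any coupling.

Placing a weak interaction between a squeezing operation and its inverse is a known idea, from SU(1,1) interferometry [12] and Hamiltonian amplification [13]. Here pump depletion supplies both operations, and it also transfers the amplified interaction to modes of another color.

Section II presents the device and solves the propagation. Section III derives the gate. Sections IV and V treat bipartite and multipartite entanglement, and Section VI removes the linearization. Section VII gives closed formulas, with losses, for a sequential version of the device. Section VIII concludes.

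## II. SHG in the phase-reversed nonlinear coupler

We consider $N$ waveguides with fundamental modes $\hat A_j$ and harmonic modes $\hat H_j$. As in Ref. [1], only the fundamentals are coupled. The interaction momentum is

$$
\hat M=\hbar\sum_{j,k}C_{jk}\hat A_j^\dagger\hat A_k+\hbar\sum_j\left[g(z)\hat H_j\hat A_j^{\dagger2}+\mathrm{H.c.}\right],
$$

with $C_{jk}=C_{kj}\ge0$ for $j\ne k$. We require every row of $C$ to have the same sum $\lambda$, so that the flat profile is a supermode. This is automatic for the directional coupler and for homogeneous rings. For other graphs it is arranged through the detunings $C_{jj}$. Each fundamental is injected in the coherent state $|\sqrt n\rangle$, and the harmonics start in vacuum.

The grating is chosen so that

$$
g(z)=i\,\epsilon(z)\,g\,e^{2i\lambda z},
$$

with $\epsilon=+1$ in the first half of the device and $\epsilon=-1$ in the second. The exponential is a small change of poling period that phase matches the flat supermode, in the spirit of Ref. [5]. The change of sign is one half-period slip of the grating. The factor $i$ only fixes the harmonic phase reference.

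We remove the phase $e^{i\lambda z}$ from $\hat A_j$ and set

$$
\zeta=\sqrt{2n}\,gz,\qquad L=\frac{\lambda\mathbf 1-C}{\sqrt{2n}\,g}.
$$

The matrix $L$ is the weighted Laplacian of the coupling graph. The Heisenberg equations become

$$
\frac{d\hat A_j}{d\zeta}=-i(L\hat A)_j-\epsilon\sqrt{\frac2n}\,\hat H_j\hat A_j^\dagger,\qquad
\frac{d\hat H_j}{d\zeta}=\frac{\epsilon}{\sqrt{2n}}\hat A_j^2. \tag{1}
$$

The reversal is at $\zeta=s$ and the exit at $\zeta=2s$.

Write $S=\operatorname{sech}\zeta$ and $T=\tanh\zeta$. Since $L$ annihilates the flat profile, the classical fields in the first half are those of perfect SHG [14], namely $\sqrt n\,S$ and $\sqrt{n/2}\,T$. In the second half they are the same functions of $2s-\zeta$. At the exit the pump is restored and the harmonics have zero mean field.

We now linearize around these fields. Let $(x,y)$ and $(X,Y)$ be the fundamental and harmonic fluctuation quadratures, with $[x,y]=[X,Y]=i$ and shot noise $1/2$. Applying to both colors the orthogonal matrix that diagonalizes $L$ splits the problem into independent sectors. In the first half, the sector with eigenvalue $\Delta\geq0$ obeys

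$$
\begin{aligned}
x'&=\Delta y-Tx-\sqrt2SX, &\qquad X'&=\sqrt2Sx,\\
y'&=-\Delta x+Ty-\sqrt2SY, & Y'&=\sqrt2Sy.
\end{aligned} \tag{2}
$$

We call $U_\Delta(\zeta)$ the evolution matrix of $\xi=(x,y,X,Y)^T$. For the directional coupler, the even sector ($+$) has $\Delta=0$. The odd sector ($-$) has $\Delta=2\sqrt2\,\kappa$, where $\kappa$ is the effective coupling of Ref. [1].

For $\Delta=0$ the solution is Ou's [10]:

$$
\begin{aligned}
x&=a\,x_0+b\,X_0, &\qquad X&=\tfrac{1}{\sqrt2}(T+\zeta S^2)\,x_0+S^2X_0,\\
y&=c\,y_0+d\,Y_0, & Y&=\sqrt2T\,y_0+(1-\zeta T)\,Y_0,
\end{aligned} \tag{3}
$$

where

$$
a=(1-\zeta T)S,\quad b=-\sqrt2\,TS,\quad c=S,\quad d=-\frac{\sinh\zeta+\zeta S}{\sqrt2},
$$

and $ac+bd=1$. The map is symplectic, so its inverse is

$$
\begin{aligned}
x_0&=c\,x+\sqrt2T\,X, &\qquad X_0&=d\,x+(1-\zeta T)X,\\
y_0&=a\,y+\tfrac1{\sqrt2}(T+\zeta S^2)Y, & Y_0&=b\,y+S^2Y.
\end{aligned} \tag{4}
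$$

Equations (2) can also be solved for every $\Delta\neq0$. Differentiation shows that

$$
I=Sx+\sqrt2\,TX-\Delta Y/\sqrt2
$$

is conserved. Differentiating the equation for $x$ gives

$$
x''=(1-\Delta^2-4S^2)x+2S\left(\sqrt2TX-\Delta Y/\sqrt2\right),
$$

that is,

$$
x''+(6S^2-\mu^2)\,x=2IS,\qquad \mu=\sqrt{1-\Delta^2}. \tag{5}
$$

This is a driven Pöschl-Teller equation [15]. Its homogeneous solutions are $e^{\pm\mu\zeta}(3T^2\mp3\mu T-\Delta^2)$. The combinations with initial data $(1,0)$ and $(0,1)$ are

$$
\begin{aligned}
\varphi_1&=\frac{(\Delta^2-3T^2)\cosh\mu\zeta+3\mu T\sinh\mu\zeta}{\Delta^2},\\
\varphi_2&=\frac{(\Delta^2-3T^2)\,\mu^{-1}\sinh\mu\zeta+3T\cosh\mu\zeta}{\Delta^2+3},
\end{aligned}
$$

understood as limits when $\mu=0$. With $I=x_0-\Delta Y_0/\sqrt2$, variation of constants gives

$$
\begin{aligned}
x&=\varphi_1x_0+\varphi_2(\Delta y_0-\sqrt2X_0)+2I\!\int_0^\zeta\![\varphi_2(\zeta)\varphi_1(t)-\varphi_1(\zeta)\varphi_2(t)]S(t)\,dt,\\
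X&=X_0+\sqrt2\int_0^\zeta Sx\,dt,\\
y&=\frac{x'+Tx+\sqrt2SX}{\Delta},\qquad Y=\frac{\sqrt2\,(Sx+\sqrt2TX-I)}{\Delta}.
\end{aligned} \tag{6}
$$

Equations (3) and (6) determine the covariance matrix $\frac12U_\Delta U_\Delta^T$ of every sector.

## III. The echo as a gate between the harmonics

Choose a graph with edge weights $w_{jk}\ge0$. Let $\Lambda$ be its Laplacian and $\chi=\|\Lambda\|$, where matrix norms are operator norms. The target operation is

$$
\hat G=\exp\Big[-\frac i2\sum_{j<k}w_{jk}(Y_j-Y_k)^2\Big]. \tag{7}
$$

It consists of a controlled-phase gate $e^{iw_{jk}Y_jY_k}$ on each edge, together with single-mode shears. Its matrix $G$ sends $X$ to $X+\Lambda Y$ and leaves $x$, $y$ and $Y$ unchanged.

Our main result is the following. *Take $s\ge1$ and set the couplings to*

$$
L=\frac{\Lambda}{F(s)},\qquad F(s)=\frac{\sinh2s}{4}-\frac s2+s^2\tanh s. \tag{8}
$$

*Then the evolution matrix $E$ of the whole device satisfies*

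$$
\|G^{-1}E-\mathbf 1\|\le\delta,\qquad \delta=32\,\chi(1+\chi)(s+14\chi)\,e^{-2s}, \tag{9}
$$

*whenever $\delta\le1/4$.* Any gate strength is thus reached, with an error exponentially small in the length. The reason is that $y\simeq d\,Y_0$ under strong depletion. The fundamental then carries an amplified copy of a harmonic input quadrature, and the evanescent coupling acts on this copy.

To prove Eq. (9) we work in one sector and first compute $E$ exactly. In the variable $\tau=2s-\zeta$, the second half obeys Eqs. (2) with $\Delta$ replaced by $-\Delta$. Hence $E=U_{-\Delta}(s)^{-1}U_\Delta(s)$.

Let $\Pi$ be the matrix that exchanges $x\leftrightarrow y$ and $X\leftrightarrow Y$. If $\xi$ and $\tilde\xi$ solve Eqs. (2) with parameters $\Delta$ and $\tilde\Delta$, then

$$
(\xi^T\Pi\tilde\xi)'=(\Delta+\tilde\Delta)(y\tilde y-x\tilde x).
$$

The choice $\tilde\Delta=-\Delta$ gives $U_{-\Delta}^{-1}=\Pi U_\Delta^T\Pi$. The choice $\tilde\Delta=\Delta$ then gives

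$$
E=\Pi\,U_\Delta(s)^T\,\Pi\,U_\Delta(s)=\mathbf 1+2\Delta\,\Pi\int_0^s(\mathbf y^T\mathbf y-\mathbf x^T\mathbf x)\,d\zeta, \tag{10}
$$

where $\mathbf x(\zeta)$ and $\mathbf y(\zeta)$ are the first two rows of $U_\Delta(\zeta)$. This identity holds for any coupling.

Next we compare these rows with their uncoupled values $\bar{\mathbf x}=(a,0,b,0)$ and $\bar{\mathbf y}=(0,c,0,d)$. Since $T\le\zeta\le\sinh\zeta$,

$$
|\bar{\mathbf x}|^2\le S^2(1+\zeta^2T^2)\le1,\qquad |\bar{\mathbf y}|^2\le1+2\sinh^2\zeta\le e^{2\zeta}.
$$

Treating the $\Delta$ terms of Eqs. (2) as sources and using Eqs. (3) and (4),

$$
\mathbf x-\bar{\mathbf x}=\Delta\!\int_0^\zeta\! k(\zeta,t)\,\mathbf y(t)\,dt,\qquad
\mathbf y-\bar{\mathbf y}=-\Delta\!\int_0^\zeta\! k(t,\zeta)\,\mathbf x(t)\,dt.
$$

With subscripts denoting arguments, the kernel is

$$
k(\zeta,t)=a_\zeta c_t+b_\zeta d_t=S_\zeta S_t\,[1-(\zeta-t)T_\zeta]+S_\zeta T_\zeta\sinh t.
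$$

For $0\le t\le\zeta$ it obeys

$$
-1\le-\zeta S_\zeta\le k(\zeta,t)\le S_\zeta S_t+T_\zeta T_t\le1,\qquad 0\le k(t,\zeta)\le S_t\,e^{\zeta}.
$$

The last bound uses $1+(\zeta-t)T_t\le\cosh^2\zeta$.

For $s\ge1$ we have $F(s)\ge e^{2s}/8$. Therefore $\Delta\le8\chi e^{-2s}$ and $\Delta s\le\delta/4<1/10$. Put $m=\max_{0\le\zeta\le s}e^{-\zeta}|\mathbf y|$. The kernel bounds give

$$
|\mathbf x-\bar{\mathbf x}|\le\Delta me^\zeta,\qquad |\mathbf y-\bar{\mathbf y}|\le\Delta e^\zeta\left(\frac\pi2+2\Delta sm\right).
$$

The second inequality implies $m\le1+0.1(\pi/2+0.2m)$, so $m\le1.2$. Thus $|\mathbf x-\bar{\mathbf x}|\le1.2\Delta e^\zeta$ and $|\mathbf y-\bar{\mathbf y}|\le2\Delta e^\zeta$.

For row vectors, $\|\mathbf u^T\mathbf u-\mathbf v^T\mathbf v\|\le|\mathbf u-\mathbf v|(|\mathbf u|+|\mathbf v|)$. Replacing $\mathbf x,\mathbf y$ by $\bar{\mathbf x},\bar{\mathbf y}$ therefore changes the integrand of Eq. (10) by at most $(4.4+2.6)\Delta e^{2\zeta}$. It changes $E$ by at most $7\Delta^2e^{2s}$.

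After this replacement, $2\Delta$ times the integral is block diagonal. Its $(x,X)$ block has norm at most $2\Delta s$. Its $(y,Y)$ block is

$$
2\Delta\int_0^s\begin{pmatrix}c^2&cd\\cd&d^2\end{pmatrix}d\zeta
=\Delta\begin{pmatrix}2T_s&-\sqrt2\,sT_s\\-\sqrt2\,sT_s&F(s)\end{pmatrix}.
$$

The entry $\Delta F(s)$ is the eigenvalue of $\Lambda$ in this sector, and it produces exactly $G$. The remaining entries form a matrix of norm at most $4\Delta s$. Hence

$$
\|E-G\|\le4\Delta s+7\Delta^2e^{2s}\le32\chi(s+14\chi)e^{-2s}.
$$

Since $\|G^{-1}\|\le1+\chi$ and the sectors are orthogonal, Eq. (9) follows.

In particular, the output covariance matrix obeys

$$
\mathbf V=\tfrac12EE^T\le(1+\delta)^2\,\tfrac12GG^T. \tag{11}
$$

## IV. Bipartite entanglement

We quantify entanglement by the logarithmic negativity $E_{\mathcal N}=\log_2\|\rho^\Gamma\|_1$, where $\Gamma$ denotes partial transposition [16]. We bound it with the product-of-variances criterion [17].

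Let $u$ and $v$ be commuting linear combinations of quadratures, whose parts on one side of a bipartition have commutator $i\gamma$. Partial transposition turns them into observables with the same variances and commutator $2i\gamma$. If $\nu$ is the smallest symplectic eigenvalue of the transposed covariance matrix, it follows that $V(u)V(v)\ge4\gamma^2\nu^2$. For a Gaussian state this gives

$$
E_{\mathcal N}\ge-\log_2(2\nu)\ge\log_2\frac{|\gamma|}{\sqrt{V(u)V(v)}}. \tag{12}
$$

Consider first the harmonics at the exit. The operators

$$
R_j=X_j-(\Lambda Y)_j
$$

commute, and Eq. (11) gives $V(R_j)\le(1+\delta)^2/2$. If a bipartition separates $j$ from $k$, the pair $R_j,R_k$ has $|\gamma|=w_{jk}$. Taking determinants in the harmonic block of Eq. (11) also bounds the purity $\mathcal P_h$ of the harmonics from below by $(1+\delta)^{-2N}$.

For the directional coupler there is a single weight $w$, and $\chi=2w$. We obtain

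$$
E_{\mathcal N}^{hh}\ge\log_2\frac{2w}{(1+\delta)^2},\qquad \mathcal P_h\ge(1+\delta)^{-4}. \tag{13}
$$

Here $w$ can be as large, and $\delta$ as small, as desired. Each mode of the limiting state $\hat G|0,0\rangle$ has a covariance matrix of determinant $(1+w^2)/4$. Up to single-mode Gaussian unitaries, this state is therefore the two-mode squeezed vacuum with

$$
\sinh2r=w.
$$

In homodyne detection those unitaries only change local-oscillator phases and gains. At fixed $\delta$, Eq. (9) requires $s=\frac32\ln w+O(1)$. The attainable harmonic entanglement thus grows at least linearly with the length.

The fundamentals are entangled in the first half, which by itself is a uniformly poled coupler. For every fixed $\Delta>0$ and large $\zeta$,

$$
E_{\mathcal N}^{ff}\ge\frac{(1+\operatorname{Re}\mu)\,\zeta-\ln\zeta}{\ln2}-O(1). \tag{14}
$$

To see this, take $u=x_+$ and $v=y_-+\beta x_-$, for which $|\gamma|=1/2$. Equation (3) gives $V(u)=O(\zeta^2e^{-2\zeta})$. Since $\operatorname{Re}\mu<1$, the integrals in Eqs. (6) converge, and the coefficients of $X_-$ and $Y_-$ stay bounded. For $\Delta>1$ those of $y_-$ are bounded too, and $\beta=0$ suffices.

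For $\Delta\le1$, the best $\beta$ gives $V(v)=\det\mathbf V_f^-/V(x_-)$. The odd sector is pure, so its fundamental and harmonic blocks have equal determinants, and $\det\mathbf V_f^-$ is bounded. The coefficient of $X_0$ in Eqs. (6) gives $V(x_-)\ge\varphi_2^2$. For $0<\mu<1$ the leading coefficient of $\varphi_2$ is proportional to $(1-\mu)(2-\mu)\neq0$, while $\varphi_2\sim-\zeta/2$ for $\mu=0$. Thus $V(v)=O(e^{-2\mu\zeta})$, which proves Eq. (14).

One squeezed supermode mixed with vacuum, as in Ref. [4], accounts for the term 1 in this rate. The term $\operatorname{Re}\mu$ comes from the unpumped supermode, and it nearly doubles the rate at weak coupling.

## V. Multipartite entanglement

Take any connected graph with maximum degree $D$ and equal weights $w$, so that $\chi\le2Dw$. Define the local canonical pairs

$$
Q_j=\sqrt w\,Y_j,\qquad P_j=-\frac{X_j-\Lambda_{jj}Y_j}{\sqrt w}.
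$$

The nullifiers of the CV cluster state of the graph [18] are $P_j-\sum_{k\sim j}Q_k=-R_j/\sqrt w$, where the sum runs over the neighbors of $j$. At the exit,

$$
V\Big(P_j-\sum_{k\sim j}Q_k\Big)\le\frac{(1+\delta)^2}{2w}\quad\text{for all }j. \tag{15}
$$

The harmonics therefore form a cluster state whose nullifier variances can be made arbitrarily small. The length needed depends on $w$, $\delta$ and $D$, but not on $N$. Every bipartition cuts an edge, so the negativity bound in Eq. (13) holds across all bipartitions of the harmonics.

Two-color entanglement is obtained by ending the device early, at $\zeta=2s-\tau$ with $\tanh^2\tau=1/3$. All $2N$ modes are then bright, and *every bipartition of the $2N$ modes satisfies*

$$
E_{\mathcal N}\ge\log_2\frac{w}{(1+\delta)^4}. \tag{16}
$$

In each sector the evolution matrix is now $U_{-\Delta}(\tau)E$. The symmetric part of the generator in Eqs. (2) has norm $T$, so $U_{\pm\Delta}(\zeta)$, $U_0(\zeta)$ and their inverses have norm at most $\cosh\zeta$. Differentiating $U_0^{-1}U_{-\Delta}$ gives

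$$
\|U_0(\tau)^{-1}U_{-\Delta}(\tau)-\mathbf 1\|\le\Delta\tau\cosh^2\tau\le\Delta.
$$

Because $(1+\chi)^2\Delta\le\delta$, we can write $U_{-\Delta}(\tau)E=U_0(\tau)\,G\,W$ with $\|W\|\le(1+\delta)^2$.

Apply Eqs. (4) at argument $\tau$ within each waveguide, and define

$$
\tilde x_j=Sx_j+\sqrt2TX_j,\quad \tilde X_j=d\,x_j+(1-\tau T)X_j,\quad \tilde Y_j=b\,y_j+S^2Y_j.
$$

Set $\tilde R_j=\tilde X_j-(\Lambda\tilde Y)_j$. The operators $\tilde x_j$ and $\tilde R_j$ all commute, and each has variance at most $(1+\delta)^4/2$. There are two cases.

1. The bipartition separates the two colors of some waveguide $j$. Then the pair $\tilde x_j,\tilde R_j$ has $|\gamma|=\sqrt2\,TS^2\Lambda_{jj}>w/2$.
2. It keeps every waveguide whole. Then it cuts an edge $jk$, and the pair $\tilde R_j,\tilde R_k$ has $|\gamma|=w$.

In both cases Eq. (12) gives Eq. (16). The total state is pure, so it is genuinely $2N$-partite entangled once $w>(1+\delta)^4$. For $N=2$, the quadripartite entanglement of Ref. [1] becomes arbitrarily strong across all seven bipartitions at once.

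## VI. Beyond the linearization

Large fluctuations eventually invalidate the linearization, so a claim of unbounded entanglement needs an error estimate. We obtain one by Hepp's method [19].

Let $|\Psi\rangle=|\sqrt n\rangle^{\otimes N}\otimes\hat G|0\rangle$. Under the conditions of Eq. (9), the trace distance between $|\Psi\rangle$ and the *exact* output of Eqs. (1) is at most

$$
\varepsilon=\sqrt N\,\delta+\frac{N e^{6s}}{\sqrt n}. \tag{17}
$$

The generator of Eqs. (1) conserves $\hat n=\sum_j(\hat A_j^\dagger\hat A_j+2\hat H_j^\dagger\hat H_j)$. It is a direct sum of finite Hermitian blocks, hence self-adjoint, and its domain contains all Gaussian vectors. After displacement by the classical fields, it differs from the linearized generator by a scalar and by

$$
\hat K_3=\frac{\epsilon}{2\sqrt n}\sum_j\left[Y_j(x_j^2-y_j^2)-X_j(x_jy_j+y_jx_j)\right].
$$

Let $|\phi(\zeta)\rangle$ be the linearized state in this frame. By Duhamel's formula, the exact and linearized vectors differ, up to a phase, by at most $\int_0^{2s}\|\hat K_3\phi\|\,d\zeta$.

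The linearized evolution matrix has norm at most $e^\zeta$ throughout the device. Every two-point function of quadratures in $|\phi\rangle$ is thus bounded by $e^{2\zeta}/2$. By Wick's theorem, each cubic monomial applied to $|\phi\rangle$ has squared norm at most $15e^{6\zeta}/8$. There are $4N$ monomials, so $\|\hat K_3\phi\|\le3Ne^{3\zeta}/\sqrt n$. Integration gives the second term of Eq. (17).

For the first term, Eq. (9) shows that the $2N$ squeezing parameters $r_i$ of the symplectic matrix $G^{-1}E$ are at most $\delta$. The squared overlap of the linearized output with $|\Psi\rangle$ is then $\prod_i\operatorname{sech}r_i\ge e^{-N\delta^2}$. Their trace distance is at most $\sqrt N\delta$, which completes the proof.

We now turn Eq. (17) into a bound on the exact harmonic state $\rho_h$, which need not be Gaussian. Take the graph of Section V. Across any bipartition, $|\psi\rangle=\hat G|0\rangle$ is locally equivalent to a product of two-mode squeezed vacua [20]. By Eq. (12), the largest squeezing parameter obeys $e^{2r}\ge2w$. The largest Schmidt probability is therefore $p\le\operatorname{sech}^2r\le2/w$. The partial transpose of $|\psi\rangle\langle\psi|$ has operator norm $p$, so

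$$
1-\varepsilon\le\langle\psi|\rho_h|\psi\rangle\le p\,\|\rho_h^\Gamma\|_1 .
$$

Across every bipartition of the harmonics, this gives

$$
E_{\mathcal N}\ge\log_2\frac{(1-\varepsilon)\,w}{2}. \tag{18}
$$

Any mixture of biseparable states has overlap at most $2/w$ with $|\psi\rangle$ [21]. A positive right-hand side therefore also certifies genuine $N$-partite entanglement.

For a fixed graph and large $n$, choose $e^{6s}=\sqrt n/(4N)$ and $w=w_0e^{2s/3}$. A small enough constant $w_0$ gives $\sqrt N\delta\le1/4$, and then

$$
E_{\mathcal N}\ge\tfrac1{18}\log_2n-O(1). \tag{19}
$$

For two waveguides, no dynamics that conserves $\hat n$ can improve on logarithmic growth. Let $p_l$ be the photon-number distribution of one harmonic. The blocks of $\rho_h$ in its Fock basis, and their transposes, have trace norm at most $\sqrt{p_lp_{l'}}$. By the Cauchy-Schwarz inequality,

$$
\|\rho_h^\Gamma\|_1\le\Big(\sum_l\sqrt{p_l}\Big)^2\le\left(n^2+\langle l^2\rangle\right)\sum_{l\ge0}\frac1{n^2+l^2}=O(n),
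$$

because $\langle l^2\rangle\le\langle\hat n^2\rangle/4=n^2+n/2$. Hence $E_{\mathcal N}^{hh}\le\log_2n+O(1)$. We do not claim that the prefactor in Eq. (19) is optimal.

## VII. Comparison with a sequential analog

The constants in Eq. (9) are conservative. Elementary formulas valid at any length are available when the coupling is concentrated at the reversal plane. The device then consists of two independent SHG waveguides, an unpoled coupler of length $\ell$ and coupling constant $C$, and two back-conversion waveguides.

The first two stages form the integrated two-mode squeezer of Ref. [1], which leaves the harmonics separable. The third stage changes this conclusion.

The even sector returns exactly to its input state. In the odd sector, the coupler rotates $(x,y)$ by $\theta=2C\ell$. With $q=1-\cos\theta$ and $\sigma=\sin\theta$, it adds $\sigma y-qx$ to $x$ and $-\sigma x-qy$ to $y$. Equations (3) and (4), evaluated at $\zeta=s$, give

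$$
X_-=X_0+d\,(\sigma y-qx),\qquad Y_-=Y_0-b\,(\sigma x+qy).
$$

Writing $v_x=a^2+b^2$ and $v_y=c^2+d^2$, we find

$$
\begin{aligned}
2V(X_-)&=1-2qbd+d^2(q^2v_x+\sigma^2v_y),\\
2V(Y_-)&=1-2qbd+b^2(\sigma^2v_x+q^2v_y),\\
2V(X_-,Y_-)&=\sigma\left[d^2-b^2+qbd\,(v_x-v_y)\right].
\end{aligned} \tag{20}
$$

Let $v_1\le v_2$ be the eigenvalues of the $2\times2$ matrix with these entries. Equation (12), applied to the squeezed odd quadrature and the conjugate even one, gives $E_{\mathcal N}^{hh}\ge-\frac12\log_2v_1$. The purity is $\mathcal P_h=(v_1v_2)^{-1/2}$.

For example, at $s=2$ and $\theta=1/4$ the three entries are $5.549$, $0.9364$ and $2.037$. The table compares two evaluations of Eq. (20) with the EPR state of Ref. [1]. All three states have zero mean field, and all lengths use our normalization.

| Device | Poled length in $\zeta$ | $E_{\mathcal N}^{hh}$ | $\mathcal P_h$ |
|---|---|---|---|
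| Ref. [1] | 1.5 | $\approx1/3$ | 97.4% |
| Echo, $s=2$, $\theta=1/4$ | 4 | $\ge1.29$ | 97.7% |
| Echo, $s=3$, $\theta=1/10$ | 6 | $\ge2.45$ | 99.7% |

The gain costs length or power. Take $g=25\times10^{-4}\,\mathrm{mm^{-1}\,mW^{-1/2}}$ and $C=0.08\,\mathrm{mm^{-1}}$ as in Ref. [1], reading $n$ as the power per waveguide. At 1 W per waveguide, the second row needs 36 mm of poling and a 1.6 mm coupler.

If purity is not required, a balanced coupler ($\theta=\pi/2$) gives faster growth. Using $ac+bd=1$,

$$
2V(Y_-)=v(s)\equiv S^4\left[(1-sT)^2+2T^2\right](1+2T^2). \tag{21}
$$

The bound $E_{\mathcal N}^{hh}\ge-\frac12\log_2v(s)$ is $2.34$ at $s=2$ and $4.59$ at $s=3$.

Losses can be included with fictitious beam splitters. We give both colors a transmission $\eta$ at the reversal plane and a transmission $\eta'$ at the exit. Lengthening the last stage by $\eta^{-1/2}$ preserves the classical echo, and the vacuum admitted at the reversal plane propagates by Eqs. (4). For $\theta=\pi/2$,

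$$
\begin{aligned}
2V(X_+)&=\eta'\left\{\eta+(1-\eta)\left[d^2+(1-sT)^2\right]\right\}+1-\eta',\\
2V(Y_-)&=\eta'\left\{\eta\,v(s)+(1-\eta)(1-T^4)\right\}+1-\eta',
\end{aligned} \tag{22}
$$

and $E_{\mathcal N}^{hh}\ge-\frac12\log_2[4V(X_+)V(Y_-)]$.

At $s=2$ this bound is about $1.48$ for $\eta=\eta'=0.95$, and about $0.39$ for $\eta=\eta'=0.8$. For $\eta'=1$ it tends to $-\log_2(1-\eta)$ as $s\to\infty$. The entanglement thus survives any partial loss at the reversal plane, although large values need low losses.

## VIII. Conclusion

One reversal of a supermode-matched grating turns weakly coupled SHG waveguides into a network of controlled-phase gates between their harmonics. With coherent fundamental light as the only input, we have obtained:

1. harmonic EPR states of arbitrary squeezing, with purity arbitrarily close to one;
2. the cluster state of the coupling graph, in a length independent of the number of waveguides at fixed degree;
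3. bright two-color $2N$-partite entanglement, arbitrarily strong across every bipartition;
4. an exact solution for the linearized fluctuations at any coupling;
5. a proof that the harmonic entanglement is also unbounded in the full quantum model, with logarithmic growth in the photon number.

The unbounded results hold in the lossless discrete-mode model of Ref. [1], with exact phase matching. We have treated only lumped losses, and only in the sequential device. Distributed losses, dispersion and grating errors become more important as the depletion deepens, and they will set the practical limits of the scheme.
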